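\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator\Ric{Ric}

\title[Missing worldlines are discrete]{Missing worldlines in complete $(2+1)$-dimensional Ricci flow spacetimes are discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peachey proved that no worldline of a complete $(2+1)$-dimensional Ricci flow spacetime ends before the terminal time, and that the worldlines missing from a given time-slice form a scattered set. We give a short, self-contained proof, based on one maximum principle and three known solutions of the Ricci flow. The proof also shows that the missing set is discrete.
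\end{abstract}

\maketitle

\section{Introduction}

In the Ricci flow spacetimes of Kleiner and Lott \cite{KL17}, the manifold carrying the metric may vary with time. We follow the conventions of \cite{Pea22}. Manifolds are Hausdorff and second countable, and $I=(\alpha,\beta)$ with $-\infty\le\alpha<\beta\le\infty$.

\begin{defn}
A \emph{Ricci flow spacetime} $(\mathcal M^{n+1},\mathfrak t,\partial_t,g)$ over $I$ consists of
\begin{itemize}
\item a connected smooth $(n+1)$-manifold $\mathcal M$ with empty boundary;
\item a smooth submersion $\mathfrak t$ of $\mathcal M$ onto $I$, with slices $\mathcal M_t:=\mathfrak t^{-1}(t)$;
\item a smooth vector field $\partial_t$ with $\partial_t\mathfrak t=1$;
\item a smooth inner product $g$ on $\ker d\mathfrak t$ with $\mathcal L_{\partial_t}g=-2\Ric(g)$.
\end{itemize}
It is \emph{complete} if the induced metric $g(t)$ is complete on each component of each $\mathcal M_t$.
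\end{defn}

A \emph{worldline} is a maximal integral curve of $\partial_t$. We write $\mathcal W$ for the set of worldlines, with the quotient topology given by the projection $q:\mathcal M\to\mathcal W$. Along a worldline $w$, the function $\mathfrak t$ ranges over an open interval $(\mathfrak t_-(w),\mathfrak t_+(w))$, whose endpoints are the \emph{inception} and \emph{extinction} times of $w$.

\begin{thm}\label{thm:main}
Every complete Ricci flow spacetime $(\mathcal M^{2+1},\mathfrak t,\partial_t,g)$ over $I=(\alpha,\beta)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mathfrak t_+\equiv\beta$, and $\mathcal W$ is canonically a smooth surface.
\item For each $s\in I$, the set $\{w\in\mathcal W:\mathfrak t_-(w)\ge s\}$ is closed and discrete. In particular it is scattered, that is, each of its non-empty subsets has an isolated point.
\item The set $\{w\in\mathcal W:\mathfrak t_-(w)>\alpha\}$ is at most countable.
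\end{enumerate}
\end{thm}

With `scattered' in place of `discrete', this is the main theorem of Peachey \cite[Theorem 1.2]{Pea22}. His Example 1.3 shows that the set in (ii) can be infinite.

To prove scatteredness, Peachey first constructs limiting area measures at the times when worldlines appear. From these he deduces that the slices are connected and that the conformal factor is proper, which leads to a comparison principle. He applies it to Ricci flows starting from measures on perfect sets, using the existence, uniqueness and smoothing theory of Topping and Yin \cite{TY24a,TY24b}. We obtain a comparison principle directly and apply it to three fixed solutions, so none of this preparation or theory is needed. Besides basic facts about vector fields and Riemannian surfaces, we quote only the evolution equation of the curvature and the behaviour of the hyperbolic metric of $\mathbb C\setminus\{0,1\}$ at its cusps.

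\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The distance from a fixed worldline is a proper function on spacetime, over compact time intervals, even though the slices may change. This gives a maximum principle for the inequality $(\partial_t-\Delta_g)f\le Cf-cf^2$ with no assumption on $f$ at infinity (Section~\ref{sec:mp}). The method is that of Chen \cite{Che09}, and rests on Perelman's distance estimate \cite[Lemma 8.3(a)]{Per02}. On a fixed manifold, a principle of this type was isolated by Huang, Lee, Tam and Tong \cite[Lemma 5.1]{HLTT}; see also \cite[Lemma 2.1]{LT22}. Applied to the curvature, it limits the growth of lengths, and part (i) follows essentially as in \cite[\S2]{Pea22} (Section~\ref{sec:ext}).

The first simplification is that the same maximum principle applies to the ratio of two conformal Ricci flows. This proves a local counterpart of the comparison principle in \cite[\S5]{Pea22}, without any knowledge of how the slices grow (Section~\ref{sec:comp}).

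The second is that two nearby missing points already supply a sufficient lower barrier (Section~\ref{sec:bar}). Suppose that, in a complex coordinate, both $0$ and $y$ are missing at time $s$. Until time $s$, the flow lies above an expanding hyperbolic metric with cusps at $0$ and $y$. From then until $0$ appears, it lies above an explicit flow with a cusp at $0$. For a further time independent of $y$, it lies above a shrinking round sphere concentrated at scale $|y|$. The conformal factor at $0$, at a fixed time, is therefore at least a fixed multiple of $|y|^{-2}$. Hence $y$ cannot be arbitrarily close to $0$.

\section{A Maximum Principle}\label{sec:mp}

From now on $(\mathcal M^{2+1},\mathfrak t,\partial_t,g)$ is a complete Ricci flow spacetime over $I$. Let $\Phi_{s,t}$ be the flow of $\partial_t$ from $\mathcal M_s$ to $\mathcal M_t$, defined on an open subset of $\mathcal M_s$. Each compact subset of $\mathcal M_s$ has a neighbourhood $U\subseteq\mathcal M_s$ such that, for some open interval $J\ni s$, the map $(y,t)\mapsto\Phi_{s,t}(y)$ identifies $U\times J$ with an open subset of $\mathcal M$. In such a \emph{flow box}, $g$ is an ordinary Ricci flow. Writing $K$ for the Gauss curvature, $\mathcal R=2K$ and $\square=\partial_t-\Delta_g$, we thus have
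\begin{equation}\label{eq:evol}
\partial_tg=-\mathcal Rg,\qquad \square\mathcal R=\mathcal R^2.
\end{equation}

In this section we fix a worldline $o$ and times $\mathfrak t_-(o)<a<b<\mathfrak t_+(o)$. Let $o(t)$ be the point of $o$ at time $t$, and let $\mathcal N_t$ be the component of $\mathcal M_t$ containing it. Put
\[
\mathcal N:=\bigcup_{t\in[a,b]}\mathcal N_t,\qquad d(x):=d_{g(t)}(o(t),x)\quad\text{for }x\in\mathcal N_t.
\]
A path from $o(t)$ to $x$ lies in a flow box, so it can be moved to nearby times and extended to nearby endpoints with little change in length. Hence $\mathcal N$ is open in $\mathfrak t^{-1}([a,b])$, and $d$ is upper semicontinuous.

\begin{lem}\label{lem:proper}
For every $A\ge0$, the set $\{x\in\mathcal N:d(x)\le A\}$ is compact. In particular, $d$ is continuous.
\end{lem}

\begin{proof}
Take $x_i\in\mathcal N_{t_i}$ with $d(x_i)\le A$. We may assume that $t_i\to t_\infty\in[a,b]$. By completeness, the closed ball $B\subseteq\mathcal N_{t_\infty}$ of radius $A+1$ about $o(t_\infty)$ is compact. In a flow box around $B$ we have, for large $i$,
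\[
g(t_\infty)\le(1+\varepsilon_i)^2g(t_i)\quad\text{on }B,
\]
where $\varepsilon_i\to0$ and $(1+\varepsilon_i)A<A+1$. Join $o(t_i)$ to $x_i$ by a minimising $g(t_i)$-geodesic. Any initial segment contained in $B\times\{t_i\}$ has $g(t_\infty)$-length at most $(1+\varepsilon_i)A$, and so does not reach the sphere of radius $A+1$. The whole geodesic therefore lies in $B\times\{t_i\}$, and $x_i=(y_i,t_i)$ with $d(y_i)\le(1+\varepsilon_i)A$. A subsequence of $x_i$ then converges to a point of $\{d\le A\}$.

As its sublevel sets are closed, $d$ is also lower semicontinuous.
\end{proof}

Next we turn $d$ into a supersolution of the heat equation, in Calabi's sense of upper support functions. The computation is Perelman's.

\begin{lem}\label{lem:rho}
There is a continuous proper function $\rho:\mathcal N\to[0,\infty)$ such that, near each $x_0\in\mathcal N$, there is a smooth function $\tilde\rho\ge\rho$ with
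\[
\tilde\rho=\rho,\qquad|\nabla\tilde\rho|\le1,\qquad\square\tilde\rho\ge0\qquad\text{at }x_0.
\]
\end{lem}

\begin{proof}
Choose a smooth unbounded function $\chi:[0,\infty)\to[0,\infty)$ which vanishes on $[0,1]$ and satisfies $0\le\chi'\le1$ and $\chi''\le1$. Set
\[
\Lambda:=2+\max_{\{d\le1\}}|K|,\qquad\rho:=\chi(d)+\Lambda(\mathfrak t-a).
\]
By Lemma~\ref{lem:proper}, $\Lambda$ is finite and $\rho$ is continuous and proper. If $d(x_0)<1$, take $\tilde\rho=\rho$.

Suppose that $x_0\in\mathcal N_{t_0}$ and $\ell:=d(x_0)\ge1$. Let $\gamma:[0,\ell]\to\mathcal N_{t_0}$ be a unit speed minimising geodesic from $o(t_0)$ to $x_0$, and work in a flow box around it. For small $X\in T_{x_0}\mathcal M_{t_0}$, let $X(r)$ be its parallel transport along $\gamma$. Define $L(\exp_{x_0}X,t)$ to be the $g(t)$-length of the path
\[
r\mapsto\exp_{\gamma(r)}\big(\phi(r)X(r)\big),\qquad\phi(r):=\min\{r,1\},
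\]
where parallel transport and $\exp$ refer to $g(t_0)$. Near $x_0$, the function $L$ is smooth and $L\ge d$. At $x_0$ we have $L=d$, and \eqref{eq:evol} and the first and second variation formulae give
\[
\partial_tL=-\int_0^\ell K\,dr,\qquad|\nabla L|=1,\qquad\Delta_gL=\int_0^\ell\big((\phi')^2-K\phi^2\big)\,dr.
\]
Consequently, at $x_0$,
\[
\square L=-1-\int_0^1(1-r^2)K\,dr\ge1-\Lambda,\qquad\square\chi(L)=\chi'\,\square L-\chi''\ge-\Lambda.
\]
So we may take $\tilde\rho:=\chi(L)+\Lambda(\mathfrak t-a)$.
\end{proof}

The maximum principle now follows from a barrier of Keller--Osserman type.

\begin{thm}\label{thm:mp}
Let $f:\mathcal N\to\mathbb R$ be continuous, with $f\le0$ on $\mathcal N_a$. Suppose that, on the set $\{f>0\}$, the function $f$ is smooth and
\[
\square f\le Cf-cf^2
\]
for some constants $C\ge0$ and $c>0$. Then $f\le0$ on $\mathcal N$.
\end{thm}

\begin{proof}
The function $F:=\frac c6e^{-C(\mathfrak t-a)}f$ satisfies $\square F\le-6F^2$ wherever it is positive. For $A>0$ and $r<A$, put $\psi(r):=(A-r)^{-2}$, so that $\psi'>0$ and $\psi''=6\psi^2$. It suffices to show that $F\le\psi(\rho)$ on $\{\rho<A\}$, since we can then let $A\to\infty$.

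Suppose this fails. The set $\{\rho\le A\}$ is compact and $\psi(r)\to\infty$ as $r\uparrow A$, so $F-\psi(\rho)$ attains a positive maximum at some $x_0\in\{\rho<A\}$. Necessarily $\mathfrak t(x_0)>a$. With $\tilde\rho$ as in Lemma~\ref{lem:rho}, the function $F-\psi(\tilde\rho)$ is smooth near $x_0$ and has a local maximum in $\mathcal N$ there. At $x_0$ we obtain
\[
0\le\square\big(F-\psi(\tilde\rho)\big)=\square F-\psi'\,\square\tilde\rho+\psi''|\nabla\tilde\rho|^2\le-6F^2+6\psi^2<0,
\]
which is absurd.
\end{proof}

Our first application is Chen's estimate \cite{Che09}, which was extended to spacetimes in \cite[\S2]{Pea22}.

\begin{cor}\label{cor:chen}
We have $(\mathfrak t-a)\mathcal R\ge-1$ on $\mathcal N$. Hence $g(t)/(t-a)$ is non-increasing along any segment of a worldline contained in $\mathcal N\setminus\mathcal N_a$.
\end{cor}

\begin{proof}
Let $f:=-1-(\mathfrak t-a)\mathcal R$, so that $f=-1$ on $\mathcal N_a$. Where $f>0$, equation \eqref{eq:evol} gives
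\[
\square f=\mathcal Rf=-\frac{(1+f)f}{\mathfrak t-a}\le-\frac{f^2}{b-a}.
\]
Thus $f\le0$ by Theorem~\ref{thm:mp}. For the second claim, note that $\partial_t\big(g/(t-a)\big)=fg/(t-a)^2$.
\end{proof}

\section{Persistence of Worldlines}\label{sec:ext}

Corollary~\ref{cor:chen} confines worldlines to the compact sets of Lemma~\ref{lem:proper}, where they cannot end.

\begin{thm}\label{thm:persist}
The extinction time of every worldline is $\beta$.
\end{thm}

\begin{proof}
Let $\gamma:[0,1]\to\mathcal M_s$ be a smooth path in a slice. We apply Section~\ref{sec:mp} with $o:=q(\gamma(0))$ and any times $\mathfrak t_-(o)<a<s<b<\mathfrak t_+(o)$. We claim that $\Phi_{s,b}$ is defined at every point of $\gamma$.

If not, then since the domain of $\Phi_{s,b}$ is open, there is a least $r\in(0,1]$ for which $\Phi_{s,b}(\gamma(r))$ is undefined. For $r'<r$ and $t\in[s,b]$, the path $\Phi_{s,t}\circ\gamma|_{[0,r']}$ starts at $o(t)$, so it lies in $\mathcal N_t$. By Corollary~\ref{cor:chen}, its length is at most
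\[
A:=\sqrt{\frac{b-a}{s-a}}\;\operatorname{Length}_{g(s)}(\gamma).
\]
Hence $\Phi_{s,t}(\gamma(r'))$ belongs to the compact set $\{d\le A\}$. Letting $r'\uparrow r$, we see that the worldline through $\gamma(r)$ remains in this set from time $s$ until its extinction time, which is at most $b$. But a maximal integral curve with finite forward lifetime leaves every compact set. This proves the claim.

Letting $b\uparrow\mathfrak t_+(o)$ gives $\mathfrak t_+(q(\gamma(1)))\ge\mathfrak t_+(q(\gamma(0)))$, and reversing $\gamma$ gives equality. So $\mathfrak t_+\circ q$ is constant on each connected flow box, and therefore on the connected manifold $\mathcal M$. The constant is $\beta$ because $\mathfrak t$ is surjective.
\end{proof}

\begin{cor}\label{cor:surface}
The space $\mathcal W$ is a connected surface. It has a unique smooth structure for which each $q_t:=q|_{\mathcal M_t}$ is a diffeomorphism onto an open set, and this set is $\{\mathfrak t_-<t\}$.
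\end{cor}

\begin{proof}
Each $q_t$ is continuous and injective. It is also open: if $U\subseteq\mathcal M_t$ is open, then so is
\[
q^{-1}(q(U))=\{x\in\mathcal M:\Phi_{\mathfrak t(x),t}(x)\text{ is defined and lies in }U\}.
\]
The transition maps $q_t^{-1}\circ q_s=\Phi_{s,t}$ are smooth, so the $q_t$ determine a smooth atlas. By Theorem~\ref{thm:persist}, the image of $q_t$ is $\{\mathfrak t_-<t\}$. Thus $\mathcal W$ is the union of an increasing sequence of open sets which are Hausdorff and second countable, and it inherits both properties. It is connected because $\mathcal M$ is.
\end{proof}

This proves Theorem~\ref{thm:main}(i). We now write $M:=\mathcal W$, and use $q_t$ to identify $\mathcal M_t$ with the open set $M_t:=\{\mathfrak t_-<t\}\subseteq M$. The vector field $\partial_t$ becomes the usual time derivative.

\section{Local Comparison}\label{sec:comp}

Fix $s\in I$, translate time so that $\alpha<0<s$, and choose $o\in M_0$. For $t>\mathfrak t_-(o)$, let $N_t$ be the component of $M_t$ containing $o$. These open sets increase with $t$. Our aim is to show that $M\setminus N_s$ is discrete, so we fix a point $p\in M\setminus N_s$.

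By compactness, a path from $o$ to $p$ lies in some $M_t$, and a path in $M_t$ lies in $M_{t'}$ for some $t'<t$. Hence there is a time $\tau\in[s,\beta)$ such that
\begin{equation}\label{eq:tau}
p\in N_t\iff t>\tau.
\end{equation}
Choose $T\in(\tau,\beta)$ and an isothermal coordinate $z$ for $g(T)$ centred at $p$. After scaling $z$, we may regard the closed unit disk $\overline D$ as a subset of $N_T$. By \eqref{eq:evol}, the conformal class is constant along worldlines. So for $t\in[0,T]$ we can write $g(t)=u(z,t)|dz|^2$ on $\overline D\cap N_t$, and
\begin{equation}\label{eq:lfde}
\partial_tu=\Delta\log u,
\end{equation}
where $\Delta$ is the Euclidean Laplacian. Corollary~\ref{cor:chen}, with $a\in(\mathfrak t_-(o),0)$ and $b=T$, gives
\begin{equation}\label{eq:m}
u(z,t)\ge\frac{t-a}{T-a}\,u(z,T)\ge\frac{-a}{T-a}\min_{\overline D}u(\cdot,T)=:m>0
\end{equation}
for all $t\in[0,T]$ and $z\in\overline D\cap N_t$.

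The next lemma compares $u$ with solutions which may be singular at missing points.

\begin{lem}\label{lem:comp}
Let $0\le t_0\le t_1\le T$, and let $Z\subset D\setminus N_{t_1}$ be finite. Let $v$ be a smooth function on $(\overline D\setminus Z)\times[t_0,t_1]$ which is a positive solution of \eqref{eq:lfde} for $t>t_0$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\partial_tv\ge cv-C$ for some constants $c>0$ and $C\ge0$;
\item $v\le m$ on $\partial D\times[t_0,t_1]$;
\item $v(\cdot,t_0)\le u(\cdot,t_0)$ on $\overline D\cap N_{t_0}$.
\end{enumerate}
Then $v(\cdot,t_1)\le u(\cdot,t_1)$ on $\overline D\cap N_{t_1}$.
\end{lem}

\begin{proof}
We may assume $t_0<t_1$. Take $[a,b]=[t_0,t_1]$ in Section~\ref{sec:mp}, so that $\mathcal N=\bigcup_{t\in[t_0,t_1]}N_t\times\{t\}$. Define $f:=\max\{v/u-1,0\}$ at points of $\mathcal N$ lying over $\overline D$, and $f:=0$ elsewhere. This makes sense since $Z$ misses each of these $N_t$. By (ii) and \eqref{eq:m}, $f$ is continuous, and by (iii) it vanishes at time $t_0$.

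On $\{f>0\}$, the function $f=v/u-1$ is smooth and $\square=\partial_t-u^{-1}\Delta$. Equation \eqref{eq:lfde} gives
\[
\square\log u=0,\qquad\square\log v=\Big(\frac1v-\frac1u\Big)\partial_tv=-f\,\frac{\partial_tv}{v}.
\]
Since $\square e^\varphi\le e^\varphi\,\square\varphi$ for any smooth $\varphi$, it follows from (i) and \eqref{eq:m} that
\[
\square f\le\frac vu\,\square\log\frac vu=-f\,\frac{\partial_tv}{u}\le f\Big(\frac Cu-c\,\frac vu\Big)\le\frac Cmf-cf^2.
\]
Theorem~\ref{thm:mp} now shows that $f\equiv0$.
\end{proof}

\section{Three Barriers}\label{sec:bar}

We keep the notation of Section~\ref{sec:comp}. Let $H(\zeta)|d\zeta|^2$ be the complete conformal metric of scalar curvature $-1$ on $\mathbb C\setminus\{0,1\}$, so that $\Delta\log H=H$, and write $\xi:=\log|\zeta|$. It is classical that the three ends are cusps \cite[Chapter 1]{Ahl73}. In particular, $|\zeta|^2\xi^2H$ lies between two positive constants near $0$ and near $\infty$, and $H\to\infty$ as $\zeta\to1$. Therefore
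\begin{equation}\label{eq:H}
\inf_{\mathbb C\setminus\{0,1\}}|\zeta|^2(1+\xi^2)H>0,\qquad\lim_{\zeta\to\infty}|\zeta|^2H=0.
\end{equation}
For parameters $\delta,\varepsilon>0$, put $\theta:=t-s+\delta$ and define
\begin{align*}
v_1(\zeta,t)&:=tH(\zeta) &&\text{on }(\mathbb C\setminus\{0,1\})\times[0,s],\\
v_2(\zeta,t)&:=\frac{2\theta}{|\zeta|^2(\xi^2+\theta^2/\delta^2)} &&\text{on }(\mathbb C\setminus\{0\})\times[s,\tau],\\
v_3(\zeta,t)&:=\frac{8(\tau+2\varepsilon-t)}{(1+|\zeta|^2)^2} &&\text{on }\mathbb C\times[\tau,\tau+\varepsilon].
\end{align*}
Comparison with $v_1$ is a parabolic form of the Ahlfors--Yau Schwarz lemma. In the coordinate $\log\zeta$, and up to a dilation and a time shift, $v_2$ is the self-similar solution $2t/(t^2+\xi^2)$ of \eqref{eq:lfde}, which Topping and Yin \cite[\S1]{TY24a} identified as an expanding Ricci soliton. Finally, $v_3$ is a shrinking round sphere.

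\begin{lem}\label{lem:barriers}
Each $v_i$ is a positive solution of \eqref{eq:lfde} for $t>0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\partial_tv_i\ge cv_i-C$ for some constants $c>0$ and $C\ge0$;
\item $|\zeta|^2v_i(\zeta,t)\to0$ as $\zeta\to\infty$, uniformly in $t$;
\item $\delta>0$ and $\varepsilon\in(0,T-\tau)$ can be chosen so that $v_2(\cdot,s)\le v_1(\cdot,s)$ on $\mathbb C\setminus\{0,1\}$ and $v_3(\cdot,\tau)\le v_2(\cdot,\tau)$ on $\mathbb C\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v_1$, both sides of \eqref{eq:lfde} equal $H$. For $v_3$, both equal $-8(1+|\zeta|^2)^{-2}$. On radial functions $\Delta=|\zeta|^{-2}\partial_\xi^2$, which gives
\[
\Delta\log v_2=\frac{2(\xi^2-\theta^2/\delta^2)}{|\zeta|^2(\xi^2+\theta^2/\delta^2)^2}=\partial_tv_2.
\]

Part (i) holds for $v_1$ because $\partial_tv_1\ge v_1/s$, and for $v_3$ because $v_3$ and $\partial_tv_3$ are bounded. For $v_2$, note that $\theta$ ranges over a compact subset of $(0,\infty)$. Hence the quotient
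\[
\frac{\partial_tv_2}{v_2}=\frac1\theta\cdot\frac{\xi^2-\theta^2/\delta^2}{\xi^2+\theta^2/\delta^2}
\]
is bounded, and it exceeds some $c>0$ on a punctured neighbourhood of $\zeta=0$. Outside this neighbourhood, $v_2$ and $\partial_tv_2$ are bounded, so (i) follows.

Part (ii) is immediate from \eqref{eq:H} and the formulae. For (iii), we have
\[
|\zeta|^2v_2(\zeta,s)=\frac{2\delta}{1+\xi^2},\qquad|\zeta|^2v_3(\zeta,\tau)=\frac{4\varepsilon}{\cosh^2\xi}\le\frac{4\varepsilon}{1+\xi^2}.
\]
By \eqref{eq:H}, the first inequality in (iii) holds for small $\delta$. With $\delta$ fixed, $|\zeta|^2v_2(\zeta,\tau)$ is at least a positive multiple of $(1+\xi^2)^{-1}$, so the second holds for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:ext}. For (ii), we show that $p$ is isolated in $M\setminus N_s$. Fix $\delta$ and $\varepsilon$ as in Lemma~\ref{lem:barriers}(iii). For $y\in D\setminus N_s$ with $y\ne0$, pull back the three barriers by $z\mapsto z/y$:
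\[
v_i^y(z,t):=|y|^{-2}v_i(z/y,t),\qquad i=1,2,3.
\]
These solve \eqref{eq:lfde} away from the sets $\{0,y\}$, $\{0\}$ and $\emptyset$. By \eqref{eq:tau} and the choice of $y$, these sets are disjoint from $N_s$, $N_\tau$ and $N_{\tau+\varepsilon}$ respectively. Each $v_i^y$ satisfies hypothesis (i) of Lemma~\ref{lem:comp}, with $C|y|^{-2}$ in place of $C$. For $|z|=1$ we have $v_i^y(z,t)=|\zeta|^2v_i(\zeta,t)$, where $\zeta=z/y$. So hypothesis (ii) also holds once $|y|$ is small enough.

For such $y$, we apply Lemma~\ref{lem:comp} on $[0,s]$, $[s,\tau]$ and $[\tau,\tau+\varepsilon]$ in turn. Starting from $v_1^y(\cdot,0)=0$, and using Lemma~\ref{lem:barriers}(iii) to pass from each barrier to the next, we obtain
\begin{align*}
u(\cdot,s)&\ge v_1^y(\cdot,s)\ge v_2^y(\cdot,s)&&\text{on }\overline D\cap N_s,\\
u(\cdot,\tau)&\ge v_2^y(\cdot,\tau)\ge v_3^y(\cdot,\tau)&&\text{on }\overline D\cap N_\tau,\\
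u(\cdot,\tau+\varepsilon)&\ge v_3^y(\cdot,\tau+\varepsilon)&&\text{on }\overline D\cap N_{\tau+\varepsilon}.
\end{align*}
By \eqref{eq:tau}, we may evaluate the last inequality at $z=0$, where it reads
\[
u(0,\tau+\varepsilon)\ge8\varepsilon|y|^{-2}.
\]
The left-hand side is finite, and neither it nor $\varepsilon$ depends on $y$. Thus $|y|$ cannot be arbitrarily small, and $p$ is isolated.

Since $p$ was arbitrary, $M\setminus N_s$ is discrete. So is its subset $M\setminus M_s=\{\mathfrak t_-\ge s\}$, which is closed because $M_s$ is open. This proves (ii).

A discrete subset of a second countable space is countable. For any sequence $s_j\downarrow\alpha$ in $I$ we have $\{\mathfrak t_->\alpha\}=\bigcup_j\{\mathfrak t_-\ge s_j\}$, and (iii) follows.
\end{proof}

\begin{thebibliography}{HLTT18}

\bibitem[Ahl73]{Ahl73}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, New York, 1973.

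\bibitem[Che09]{Che09}
B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[HLTT18]{HLTT}
S.~Huang, M.-C. Lee, L.-F. Tam and F.~Tong, \emph{Longtime existence of K\"ahler--Ricci flow and holomorphic sectional curvature}, arXiv:1805.12328.

\bibitem[KL17]{KL17}
B.~Kleiner and J.~Lott, \emph{Singular Ricci flows I}, Acta Math. \textbf{219} (2017), 65--134.

\bibitem[LT22]{LT22}
M.-C. Lee and P.~M. Topping, \emph{Time zero regularity of Ricci flow}, arXiv:2202.12564.

\bibitem[Pea22]{Pea22}
L.~T. Peachey, \emph{Complete $(2+1)$-dimensional Ricci flow spacetimes}, arXiv:2211.11866.

\bibitem[Per02]{Per02}
G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[TY24a]{TY24a}
P.~M. Topping and H.~Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}, Ars Inven. Anal. (2024), Paper No.~4, 28 pp.

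\bibitem[TY24b]{TY24b}
P.~M. Topping and H.~Yin, \emph{Uniqueness of Ricci flows from non-atomic Radon measures on Riemann surfaces}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024), Paper No.~e12600.

\end{thebibliography}

\end{document}
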